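\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\whp}{\textbf{whp}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\e}{\epsilon}
\renewcommand{\Pr}{\mathbf{Pr}}
\renewcommand{\theenumi}{(\alph{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\title{Adding random edges to graphs of arbitrary minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bohman, Frieze, Krivelevich and Martin found the number of random edges needed to create a $K_r$ in a graph of minimum degree $dn$, where $d$ is a constant. We let $d$ be an arbitrary function of $n$ and determine this number up to a constant factor, outside a few narrow ranges of $d$. We show that in those ranges the answer depends on the Zarankiewicz problem.
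\end{abstract}

\section{Introduction}

Let $\cG(n,d)$ be the family of graphs on $[n]$ with minimum degree at least $dn$, where $dn<n$ is a positive integer. We perturb a graph $H\in\cG(n,d)$ by forming
\[ G_{H,p}=H\cup G_{n,p}. \]
This model is due to Bohman, Frieze and Martin~\cite{BFM}. Fix an integer $r$. We call $q$ a \emph{threshold} if the following two statements hold. For every $H\in\cG(n,d)$ and $p=\omega(q)$, the graph $G_{H,p}$ contains a $K_r$ with probability tending to $1$ (\whp). For some $H_0\in\cG(n,d)$ and every $p=o(q)$, \whp\ $G_{H_0,p}$ contains no $K_r$.

Define the integer $t\ge1$ and the real number $\eta>0$ by
\[ 1-\frac1t<d\le 1-\frac1{t+1},\qquad d=1-\frac1t+\eta . \]
Thus $\eta$ is the excess of $d$ over the preceding Tur\'an density, and $\eta=d$ when $d\le1/2$. By Tur\'an's theorem $H$ itself contains a $K_{t+1}$, so we assume that $r\ge t+2$. Let $g_1=0$, and for $k\ge2$ let
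\[ g_k=n^{-2/(k-1)} \]
be the threshold for $K_k$ in $G_{n,p}$.

\begin{theorem}[Bohman, Frieze, Krivelevich and Martin~\cite{BFKM}]\label{old}
If $\eta$ is bounded away from $0$, then $g_{\lceil r/(t+1)\rceil}$ is a threshold.
\end{theorem}

Krivelevich, Sudakov and Tetali~\cite{KSuT} extended this to all fixed graphs and to an average degree hypothesis; see~\cite{CFH} for a recent further extension to vertex-Ramsey properties. These results concern constant $d$ and rest on the Regularity Lemma. They do not describe sparse graphs $H$, or the way in which the threshold passes from one value to the next as $d$ crosses $1-1/t$. For Hamilton cycles, the case $d\to0$ was studied in~\cite{HMMMP,MY} and the case $d\to1/2$ in~\cite{EDR}. We know of no corresponding result for cliques.

We remove the hypothesis on $\eta$. To state the result, put
\[ u(s,e)=\bigl(n^s\eta^e\bigr)^{-1/\left(\binom s2-e\right)},\qquad
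   \tilde u(a)=\bigl(n^{a+1}\eta^a\bigr)^{-1/\binom{a+1}2}. \]
Let $C=C(r)$ be a sufficiently large constant. Set $f_s=0$ for $s\le2$, and for $s\ge3$ set
\[ f_s=\begin{cases}
g_s &\text{if }\eta\le g_s,\\
\max\{u(s,a^2+a),\,\tilde u(a)\}&\text{if $s=2a+1$ and }\eta>g_s,\\
u(s,a^2-1)&\text{if $s=2a$ and }g_s<\eta<Cn^{-1/a},\\
u(s,a^2)&\text{if $s=2a$ and }\eta\ge Cn^{-1/a}.
\end{cases} \]
We call $(r,d)$ \emph{exceptional} if, for some integer $a\ge2$,
\begin{equation}\label{exc}
r=t(2a-1)+1\qquad\text{and}\qquad n^{-2/(2a-1)}<\eta<Cn^{-1/a}.
\end{equation}
Our main result is as follows.

\begin{theorem}\label{main}
Let $r$ be fixed, let $d=d(n)$ be arbitrary subject to $r\ge t+2$, and let
\[ p^*=\min_{k\ge1}\ \max\{g_k,\ f_{r-(t-1)k}\}. \]
\begin{enumerate}
\item\label{suf} If $H\in\cG(n,d)$ and $p=\omega(p^*)$, then \whp\ $G_{H,p}$ contains a $K_r$.
\item\label{nec} If $(r,d)$ is not exceptional, then there is an $H_0\in\cG(n,d)$ such that, for $p=o(p^*)$, \whp\ $G_{H_0,p}$ contains no $K_r$.
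\end{enumerate}
\end{theorem}

When $\eta=\Omega(1)$ we have $f_s=\Theta(g_{\lceil s/2\rceil})$ for $s\ge3$, and we recover Theorem~\ref{old}. When $d\le1/2$ we simply have $p^*=f_r$. Three different graphs account for the terms of $f_s$. A random bipartite graph gives $u(s,\lfloor s^2/4\rfloor)$, a disjoint union of complete bipartite graphs gives $\tilde u(a)$, and a $K_{a,a}$-free bipartite graph gives $u(2a,a^2-1)$. For $t\ge2$ we join one of these to $t-1$ independent sets.

We turn to the exceptional pairs. There the choice $k=2a-1$ shows that $p^*=O(u(2a,a^2-1))$. Recall that
\[ \Omega\bigl(n^{2-2/(a+1)}\bigr)\le \ex(n,K_{a,a})\le O\bigl(n^{2-1/a}\bigr), \]
by the deletion method and the theorem of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}. The upper bound is conjectured to be tight, and it is tight for $a=2,3$~\cite{Br,ERS}. For large $a$, as far as we know, the exponent in the lower bound has never been improved. We show that these two extremes lead to different thresholds.

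\begin{theorem}\label{zar}
Suppose that \eqref{exc} holds.
\begin{enumerate}
\item\label{z1} There is an $H_0\in\cG(n,d)$ such that, for $p=o(u(2a,a^2))$, \whp\ $G_{H_0,p}$ contains no $K_r$.
\item\label{z2} Suppose that $\ex(n,K_{a,a})=\Omega(n^{2-1/a})$, as is the case for $a=2,3$. Then there is a constant $c>0$ such that $u(2a,a^2-1)$ is a threshold whenever $\eta\le cn^{-1/a}$. In particular the conclusion of Theorem~\ref{main}\ref{nec} then holds.
\item\label{z3} Suppose instead that $a\ge4$ and $\ex(n,K_{a,a})\le n^{2-2/(a+1)+o(1)}$. Then for every fixed $\e>0$, every $H\in\cG(n,d)$ and $p\ge n^\e u(2a,a^2)$, \whp\ $G_{H,p}$ contains a $K_r$.
\end{enumerate}
\end{theorem}

For example, when $d\le1/2$ the threshold for $K_3$ is $1/(dn^2)$, and the thresholds for $K_4$ and $K_5$ are
\[ \begin{cases}
n^{-2/3},& d\le n^{-2/3},\\
n^{-4/3}d^{-1},& n^{-2/3}\le d\le cn^{-1/2},\\
n^{-2}d^{-2},& d\ge Cn^{-1/2},
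\end{cases}
\qquad\text{and}\qquad
\begin{cases}
n^{-1/2},& d\le n^{-1/2},\\
n^{-5/4}d^{-3/2},& n^{-1/2}\le d\le n^{-3/10},\\
n^{-1}d^{-2/3},& d\ge n^{-3/10}.
\end{cases} \]
Note that the threshold for $K_4$ drops from $n^{-5/6}$ to $n^{-1}$ while $d$ changes by only a constant factor.

Two things are left open. We locate jumps of this kind only up to a constant factor in $\eta$. Also, for exceptional pairs with $a\ge4$ (so $r\ge8$), our unconditional bounds $u(2a,a^2)$ and $u(2a,a^2-1)$ differ, by a factor that is $O(n^{1/156})$. By Theorem~\ref{zar}, a polynomial improvement of the upper bound for some $\eta\le cn^{-1/a}$ would refute the conjectured value of $\ex(n,K_{a,a})$. A polynomial improvement of the lower bound would yield $K_{a,a}$-free graphs that beat the deletion method by a polynomial factor.

The main step of the proof is to find a well-distributed family of complete bipartite subgraphs in an arbitrary sparse graph. This is close in spirit to the balanced supersaturation theorem of Morris and Saxton~\cite[Section~7]{MS}, which also refines the argument of~\cite{KST}. Here both sides of the subgraph must become random cliques, so both must be well distributed. We arrange this by interleaving the two sides in a suitable order.

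Section~\ref{prelim} collects some tools, and Section~\ref{sparse} treats sparse graphs. We prove Theorem~\ref{main} in Section~\ref{complete} and Theorem~\ref{zar} in Section~\ref{except}.

\begin{remark}
The results of~\cite{BFKM} are stated for the graph $G_{H,m}$ obtained by adding $m$ random non-edges to $H$. A $K_r$-free graph has $\Theta(n^2)$ non-edges, so the usual comparison of the two models for monotone properties converts a threshold $q$ into the threshold $m=qn^2$.
\end{remark}

\section{Preliminaries}\label{prelim}

We assume that $n$ is large. The parameter $t$, and the case that applies in each argument below, may depend on $n$. There are only finitely many possibilities, so we treat them as fixed.

The following facts are immediate from the definitions. If $s\ge3$ and $\eta\ge g_s$, then
\begin{equation}\label{mono}
u(s,e)\le u(s,e-1)\le\dots\le u(s,0)=g_s\le\eta\qquad\Bigl(e<\tbinom s2\Bigr),
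\end{equation}
and $\tilde u(a)\le g_s$ when $s=2a+1$. Hence $g_{\lceil s/2\rceil}\le f_s\le g_s$ for all $s\ge3$. Moreover, if $a=\lfloor s/2\rfloor\ge2$ and $\eta>g_s$, then
\begin{equation}\label{small}
(\eta n)^{-2/(a-1)}\le f_s .
\end{equation}
For even $s$ this holds because $f_s\ge u(2a,a^2)=(n^2\eta^a)^{-1/(a-1)}$, and for odd $s$ because $f_s\ge n^{-2/a}$ and $\eta>n^{-1/a}$.

We use the second moment method in the language of spread measures (see~\cite{FKNP}).

\begin{definition}
A \emph{$q$-spread clique} of order $s$ in $H$ consists of a fixed graph $R$ on $[s]$ and a random injection $\psi:[s]\to V(H)$ with the following properties. Every pair that is not an edge of $R$ is mapped to an edge of $H$. For every $S\subseteq[s]$ and every $\tau:S\to V(H)$,
\[ \Pr(\psi|_S=\tau)=O\bigl(q^{e(R[S])}\bigr). \]
\end{definition}

\begin{lemma}\label{second}
If $H$ has a $q$-spread clique of order $s$ and $p=\omega(q)$, then \whp\ $G_{H,p}$ contains a $K_s$.
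\end{lemma}

\begin{proof}
Let $Z=p^{-e(R)}\Pr_\psi(\psi(R)\subseteq G_{n,p})$, which is a function of $G_{n,p}$. Then $\mathbf EZ=1$, and $Z>0$ implies that there is a $K_s$. If $\psi'$ is an independent copy of $\psi$, then $\mathbf EZ^2=\mathbf E\,p^{-e(\psi(R)\cap\psi'(R))}$. Fix $\psi'$ and let $S$ be the set of points that $\psi$ maps into the image of $\psi'$. The two copies of $R$ share at most $e(R[S])$ edges, and each given $S$ occurs with probability $O(q^{e(R[S])})$. Therefore
\[ \mathbf EZ^2\le1+\sum_{S:\,e(R[S])\ge1}O\bigl((q/p)^{e(R[S])}\bigr)=1+o(1), \]
and Chebyshev's inequality completes the proof.
\end{proof}

The next lemma is a form of Erd\H{o}s's counting argument for complete partite hypergraphs~\cite{Er}.

\begin{lemma}\label{dense}
Fix $c>0$, $\ell,a\ge1$ and $k\ge2$. Suppose that each vertex of a set $W\subseteq[n]$ lies in at least $cn^{\ell-1}$ copies of $K_\ell$ in $H$, and that $|W|$ exceeds a suitable constant. Then $H$ has a $q$-spread clique of order $a+(\ell-1)k$, where $q=\max\{|W|^{-2/(a-1)},g_k\}$ and the first term is omitted if $a=1$.
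\end{lemma}

\begin{proof}
Choose one group of $a$ vertices from $W$ and $\ell-1$ groups of $k$ vertices from $[n]$, all independently and uniformly. By Jensen's inequality, applied once for each group, with probability at least $c^{ak^{\ell-1}}$ every transversal of the groups is a $K_\ell$. The probability of a repeated vertex is $O(1/|W|)$. Condition on the first event and on there being no repetition, and let $R$ consist of the pairs inside the groups. The lemma follows because $|W|^{-i}\le q^{\binom i2}$ for $i\le a$ and $n^{-i}\le q^{\binom i2}$ for $i\le k$.
\end{proof}

We also need the following consequence of the removal lemma~\cite{EFR} and the Erd\H{o}s--Simonovits stability theorem~\cite{Si}.

\begin{theorem}\label{stab}
For all $t\ge2$ and $\e>0$ there is a $\gamma>0$ with the following property. Every large $n$-vertex graph with at least $(1-1/t)n^2/2$ edges and fewer than $\gamma n^{t+1}$ copies of $K_{t+1}$ differs in at most $\e n^2$ pairs from a complete $t$-partite graph with parts of size $\lfloor n/t\rfloor$ or $\lceil n/t\rceil$.
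\end{theorem}

\begin{lemma}\label{structure}
There is a $c=c(r)>0$ such that every $H\in\cG(n,d)$ satisfies one of the following.
\begin{itemize}
\item[(i)] At least $c\eta n$ vertices each lie in at least $cn^t$ copies of $K_{t+1}$.
\item[(ii)] There are disjoint sets $V_1,\dots,V_t$, each of size at least $n/(2t)$, such that $H[V_1]$ has minimum degree at least $\eta n/2$ and, for $i<j$, each vertex of $V_i$ has at most $n/(8rt)$ non-neighbors in $V_j$.
\end{itemize}
\end{lemma}

\begin{proof}
For $t=1$ take $V_1=[n]$. For $t\ge2$ choose constants $c\ll\gamma\ll\e\ll\beta\ll1/r$. If $H$ has at least $\gamma n^{t+1}$ copies of $K_{t+1}$, then (i) holds by averaging. Otherwise let $U_1,\dots,U_t$ be the parts given by Theorem~\ref{stab}.

Let $W$ be the set of vertices with at least $\beta n$ neighbors in every $U_i$. Each of them lies in at least $(\beta n)^t-\e n^t\ge cn^t$ copies of $K_{t+1}$, so we may assume that $|W|<\eta n/2$. Partition the other vertices into classes $P_1,\dots,P_t$ so that each vertex of $P_i$ has fewer than $\beta n$ neighbors in $U_i$. Every vertex has at most $n/t-\eta n$ non-neighbors, counting itself. Hence a vertex of $P_i$ has at most $\beta n+1$ non-neighbors outside $U_i$. Each vertex of $U_j\setminus P_j$ lies in at least $\beta n$ of the differing pairs, so $|U_j\setminus P_j|\le2\e n/\beta$.

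Let $P_1$ be the largest class, and put $V_1=P_1$ and $V_j=P_j\cap U_j$ for $j\ge2$. Then $|V_1|\ge(n-|W|)/t$. So $H[V_1]$ has minimum degree at least $|V_1|-(n/t-\eta n)\ge\eta n/2$, and (ii) holds.
\end{proof}

\section{Sparse graphs}\label{sparse}

\begin{proposition}\label{key}
Let $3\le s\le r$ and $\eta>g_s$, and if $s$ is odd assume that $\eta\ge Cg_s$. Let $F$ be a graph with between $n/(2r)$ and $n$ vertices and minimum degree at least $\eta n/2$. Then $F$ has an $f_s$-spread clique of order $s$.
\end{proposition}

The proof occupies this section. The implied constants in it do not depend on $C$. Write
\[ a=\lfloor s/2\rfloor,\qquad n=\eta^{-z},\qquad f_s=\eta^\sigma . \]
Take a maximum cut of $F$, with larger class $\cY$ and smaller class $\cX$. After deleting edges we obtain a bipartite graph $B$ in which $|\cY|=\Theta(n)$ and all vertices of $\cY$ have the same degree $D=\Theta(\eta n)$.

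We pick $X_1,\dots,X_a\in\cX$ and $Y_1,\dots,Y_{s-a}\in\cY$ one at a time. The order begins with $Y_1,X_1$, and indices increase within each class. Each vertex $v$ is picked uniformly from the unused vertices of its class that are adjacent in $B$ to all earlier vertices of the other class. Let $b(v)$ be the number of those earlier vertices. Unless we say otherwise, $R$ consists of the pairs $X_iX_j$ and $Y_iY_j$.

Some runs of this process will be aborted. The others \emph{succeed}. Success will have probability at least $1/4$, and $\psi$ is the outcome conditioned on success. We say that $v$ has \emph{cost} $\gamma(v)$ if, whenever it is picked, it is picked from $\Omega(\eta^{\gamma(v)}n)$ candidates. Thus $Y_1$ has cost $0$ and $X_1$ has cost $1$. If an event $E$ is determined before any vertex of a set $S$ is picked, then
\begin{equation}\label{cost}
\Pr(\text{success, $E$ holds, and $S$ takes prescribed values})=O\Bigl(\Pr(E)\,\eta^{\sum_{v\in S}(z-\gamma(v))}\Bigr).
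\end{equation}
We need a bound of $O(\eta^{\sigma e(R[S])})$ for each $S$. The costs are controlled by the following observation.

\begin{lemma}\label{extend}
Suppose that $X_1,\dots,X_i$ and $Y_1,\dots,Y_j$ have been picked, where $i,j\ge1$. Suppose that each unaborted outcome has probability at most $\theta$, and that in these outcomes $(Y_1,\dots,Y_j)$ takes at most $M$ values. Then the unaborted outcomes in which $Y_1,\dots,Y_j$ have fewer than $(\e/(\theta M))^{1/i}$ common neighbors have total probability at most $\e$. The same holds with the classes exchanged.
\end{lemma}

\begin{proof}
The vertices $X_1,\dots,X_i$ are among the common neighbors, so there are at most $M\cdot\e/(\theta M)$ such outcomes.
\end{proof}

Before picking each vertex other than $Y_1$ and $X_1$, we apply the lemma with $\e=1/(10r)$ and abort the outcomes that it describes. If all earlier vertices $v$ have cost at most $b(v)$, then we may take $\theta=O(\eta^{-ij}n^{-i-j})$ and $M=n^j$. This gives a new vertex of $\cX$ the cost $j$, and symmetrically a new vertex of $\cY$ gets the cost $i$. So \emph{by default, $v$ has cost $b(v)$.} To ignore the used vertices we need $\eta^{\gamma(v)}n$ to exceed a large constant, and we check this below. We abort at no more than one other point, where we keep probability at least $(1-\e)/2$. Hence success does have probability at least $1/4$.

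\begin{proof}[Proof of Proposition~\ref{key} for $s=2a$]
Use the order
\[ Y_1X_1\ \ X_2Y_2\ \ Y_3X_3\ \ X_4Y_4\ \cdots. \]
If $\eta\ge Cn^{-1/a}$ we run the process as described, and call this the \emph{complete} variant. All costs will be at most $a$, and $\eta^an\ge C^a$.

Otherwise we use the \emph{deficient} variant. Here $X_a$ and $Y_a$ need not be adjacent, and the pair $X_aY_a$ is added to $R$. So $b(X_a)=b(Y_a)=a-1$, and for both vertices we apply Lemma~\ref{extend} to the first $2a-2$ vertices. All costs will be at most $a-1$, and $\eta^{a-1}n\to\infty$ because $\eta>g_{2a}$.

In both variants $\sigma\ge1$, by \eqref{mono}. The definition of $f_s$ gives, respectively,
\begin{equation}\label{sigma}
2az=a^2+\sigma(a^2-a)\qquad\text{and}\qquad 2az=a^2-1+\sigma(a^2-a+1).
\end{equation}

We first compute with the default costs. Let $\bar b(v)=b(v)$, except that in the deficient variant $\bar b(X_a)=\bar b(Y_a)=a-1+\sigma/2$. For a set $S$ consisting of $i$ of the $X$'s and $j$ of the $Y$'s, put
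\[ \Lambda(S)=\sum_{v\in S}(z-\bar b(v))-\sigma\tbinom i2-\sigma\tbinom j2\ \le\ \sum_{v\in S}(z-b(v))-\sigma e(R[S]). \]
We claim that
\begin{equation}\label{claim}
\Lambda(S)\ge-\tfrac12\text{ for all }S,\qquad \Lambda(S)\ge0\text{ if }Y_1\in S,\qquad 2z-2\ge\sigma .
\end{equation}
Write $\bar b(Y_\ell)=\beta_\ell+\delta_\ell$ and $\bar b(X_\ell)=\beta_\ell-\delta_\ell$. Then $\beta_\ell=\ell-\frac12$ and $\delta_\ell=(-1)^\ell/2$, except that in the deficient variant $\beta_a=a-1+\sigma/2$ and $\delta_a=0$. Define
\[ \Phi(i)=\sum_{\ell>a-i}(z-\beta_\ell)-\sigma\tbinom i2,\qquad \Delta(i)=\sum_{\ell>a-i}\delta_\ell . \]
By \eqref{sigma}, $\Phi(a)=0$, and $\Phi(1)$ equals $(\sigma-1)(a-1)/2$ in the complete variant and $(\sigma-1)(a-1)^2/(2a)$ in the deficient one. Since $\sigma\ge1$, the function $\Phi$ is concave on $\{1,\dots,a\}$. As $\Phi(0)=0$, it follows that $\Phi\ge0$ on $\{0,\dots,a\}$. The nonzero $\delta_\ell$ alternate in sign and $\delta_1=-\frac12$, so $\Delta$ takes only the values $\Delta(a)$ and $\Delta(a)+\frac12$. Since $\bar b$ is nondecreasing along each class,
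\[ \Lambda(S)\ge\Phi(i)+\Phi(j)+\Delta(i)-\Delta(j)\ge-\tfrac12 . \]
If $j=a$, the middle expression is nonnegative. If $Y_1\in S$ and $j<a$, the first inequality has slack at least $1$, because $\bar b(Y_1)=0$ while $\bar b(Y_\ell)\ge1$ for $\ell\ge2$. Finally, $\beta_{a-1}+\beta_a\ge2$ gives $2z-2-\sigma\ge\Phi(2)\ge0$. This proves \eqref{claim}.

By \eqref{cost} and \eqref{claim}, the sets containing $Y_1$, the set $\{X_1,X_2\}$ and the sets of size at most one all satisfy the required bound. It remains to save a factor $\sqrt\eta$ for every other set $S$. Let $A$ be the set of vertices of $\cX$ with degree greater than $\sqrt\eta\,n$ in $B$. Then $|A|=O(\sqrt\eta\,n)$. Note that $X_1Y_1$ is a uniformly random edge of $B$.

\smallskip\noindent\emph{Case 1: at least half of the edges of $B$ avoid $A$.}
Abort if $X_1\in A$, and continue in $B-A$ with the default costs. If $S$ contains one of the $X$'s, with prescribed value $x\notin A$, apply \eqref{cost} with $E=\{Y_1\in N_B(x)\}$. Otherwise $S$ contains one of the $Y$'s, with prescribed value $y$, and we take $E=\{X_1\in N_B(y)\setminus A\}$. In both situations $E$ is necessary for $S$ to take its prescribed values, $E$ is determined before $S$ is picked, and $\Pr(E)=O(\sqrt\eta)$.

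\smallskip\noindent\emph{Case 2: more than half of the edges of $B$ meet $A$.}
Abort if $X_1\notin A$, and continue in $B[A\cup\cY]$. We claim that the costs can be taken to be
\[ \gamma(X_\ell)=\frac{b(X_\ell)+1}2,\qquad \gamma(Y_\ell)=\frac{b(Y_\ell)}2. \]
This holds for $Y_1$ and $X_1$. If it holds so far, then $\theta=O(\eta^{-ij/2}(\sqrt\eta\,n)^{-i}n^{-j})$. Apply Lemma~\ref{extend} with $M=n^j$ for a new $X$, and with $M=|A|^i$ for a new $Y$. This gives $\Omega(\eta^{(j+1)/2}n)$ and $\Omega(\eta^{i/2}n)$ candidates respectively, as claimed. Now $\gamma(v)\le b(v)$ for all $v$, and $\gamma(v)\le b(v)-\frac12$ unless $v\in\{Y_1,X_1,X_2\}$. This gives the saving.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key} for $s=2a+1$]
Put $\zeta=z-a$, so that $\eta^{-\zeta}=\eta^an\ge C^a$. We have $\sigma=\min\{\sigma_1,\sigma_2\}$, where
\[ \sigma_1=1+\frac{2a+1}{a^2}\,\zeta,\qquad \sigma_2=\frac{(a+1)z-a}{\binom{a+1}2}. \]
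Define
\[ w=\frac{a+1}{2a}\,\zeta,\qquad \Phi(i)=i\zeta-(\sigma_1-1)\tbinom i2 . \]
The function $\Phi$ is concave, with $\Phi(1)=\zeta\ge w$, $\Phi(a)=w$ and $\Phi(a+1)=-w$. In particular $\Phi(i)\ge w$ for $1\le i\le a$.

Let $O_0$ be the alternating order $Y_1X_1Y_2X_2\cdots X_aY_{a+1}$, in which $b(X_\ell)=\ell$ and $b(Y_\ell)=\ell-1$. In this order, the sum of $z-b(v)$ over the last $i$ vertices of either class is
\begin{equation}\label{alt}
i\zeta+\tbinom i2=\Phi(i)+\sigma_1\tbinom i2 .
\end{equation}
For $0\le h<\binom a2$, form $O_{h+1}$ from $O_h$ by exchanging some $X_\ell$, $\ell\ge2$, with a $Y$ that immediately follows it. The first exchange is to be that of $X_2$ with $Y_3$. All of these orders begin with $Y_1X_1Y_2$. In $O_h$ we have $b(X_\ell)\ge\ell$, $b(Y_\ell)\le\ell-1$ and
\[ \sum_\ell\bigl(b(X_\ell)-\ell\bigr)=h=\sum_\ell\bigl(\ell-1-b(Y_\ell)\bigr). \]

We shall use one of the orders $O_h$, with the default costs on the $Y$'s. The costs of the $X$'s will satisfy
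\[ \gamma(X_\ell)\ge\ell,\qquad h':=\sum_\ell(\gamma(X_\ell)-\ell)\le w . \]
For $a\ge2$ all costs are then at most $a+w$, and $\eta^{a+w}n=(\eta^an)^{(a-1)/(2a)}$ is large. For $a=1$ all costs will be at most $1$, and $\eta n\ge C$.

For a set $T$ within one class, let $\Lambda(T)=\sum_{v\in T}(z-\gamma(v))-\sigma\binom{|T|}2$. Let $T_Y$ be the set of all $a+1$ of the $Y$'s. By \eqref{alt},
\begin{equation}\label{odd}
\begin{aligned}
\Lambda(T)&\ge w-h'\ge0&&\text{if $T$ is a nonempty set of $X$'s},\\
\Lambda(T)&\ge0&&\text{if }T\subsetneq T_Y,\\
\Lambda(T_Y)&\ge h-w.
\end{aligned}
\end{equation}
By \eqref{cost}, a set $S$ satisfies the required bound if the values of $\Lambda$ on its two parts have a nonnegative sum. So only the sets $S\supseteq T_Y$ need attention.

If $w\ge\binom a2$, take $h=\binom a2$ and the default costs. Then $Y_2,\dots,Y_{a+1}$ all have cost $1$, so $\Lambda(T_Y)=(\sigma_2-\sigma)\binom{a+1}2\ge0$, and we are done.

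Now suppose that $w<\binom a2$, and let $\lambda=w-\lfloor w\rfloor$. Run the first three steps, and call a pair $(y,y')$ \emph{heavy} if $\Pr(Y_1=y,\,Y_2=y')>\eta^{\lambda-1}n^{-2}$. There are at most $\eta^{1-\lambda}n^2$ heavy pairs.

\smallskip\noindent\emph{Case 1: $(Y_1,Y_2)$ is more likely not to be heavy.}
Abort if it is heavy, and use $h=\lfloor w\rfloor$ with the default costs. Then $\Lambda(T_Y)\ge-\lambda$. If $S$ contains one of the $X$'s, the first line of \eqref{odd} makes up the deficit. If $S=T_Y$, apply \eqref{cost} to $Y_3,\dots,Y_{a+1}$, with $E$ the event that $Y_1,Y_2$ take their prescribed values. We may assume that these values are not a heavy pair. Then $\Pr(E)\le\eta^{\lambda-1}n^{-2}$, which improves the default bound $\eta^{-1}n^{-2}$ by the required factor $\eta^\lambda$.

\smallskip\noindent\emph{Case 2: otherwise.}
Abort unless $(Y_1,Y_2)$ is heavy, and use $h=\lfloor w\rfloor+1$. Then $\Lambda(T_Y)\ge0$. The vertex $X_2$ is picked after $X_1$ and $Y_1,\dots,Y_j$, where $j=b(X_2)\ge3$. At that point we may apply Lemma~\ref{extend} with $i=1$, $\theta=O(\eta^{-j}n^{-j-1})$ and $M=\eta^{1-\lambda}n^j$. So $X_2$ has cost $j-1+\lambda\ge2$. With the default costs elsewhere, $h'=h-1+\lambda=w$, and \eqref{odd} completes the proof.
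\end{proof}

\section{Complete subgraphs}\label{complete}

We start with the constructions. Let $N=\Theta(n)$ and $D=\Theta(\eta n)$ be integers with $1\le D\le N/2$. Say that $q$ is \emph{attained for $K_s$} if there is an $N$-vertex graph $F$ of minimum degree at least $D$ such that, for $p=o(q)$, \whp\ $F\cup G_{N,p}$ contains no $K_s$.

\begin{lemma}\label{constr}
Let $s\ge3$. The following values are attained for $K_s$.
\begin{enumerate}
\item\label{c1} $u(s,\lfloor s^2/4\rfloor)$, if $s\ge4$ and $\eta\ge g_s$.
\item\label{c2} $\tilde u(a)$, if $s=2a+1$ and $\eta\ge g_s$.
\item\label{c3} $g_s$, if $\eta\le g_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{c1}, keep each edge of a balanced complete bipartite graph on $N$ vertices with probability $\min\{1,5D/N\}$. Since $D=\Omega(n^{1/3})$, \whp\ the minimum degree is at least $D$. By Markov's inequality we can fix such an outcome $F$ in which, for each $e$, only $O(n^s\eta^e)$ sets of $s$ vertices span exactly $e$ edges. No $s$-set spans more than $e_0=\lfloor s^2/4\rfloor$ edges. By \eqref{mono}, if $p=o(u(s,e_0))$ then the expected number of copies of $K_s$ is
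\begin{equation}\label{first}
\sum_{e\le e_0}O\Bigl(n^s\eta^ep^{\binom s2-e}\Bigr)=o(1).
\end{equation}

For \ref{c2}, divide the vertices into blocks of size between $2D$ and $4D$, and put a balanced complete bipartite graph on each block. Let $p=o(\tilde u(a))$, and recall that $\tilde u(a)\le\eta$. A $K_s$ within one block requires a $K_{a+1}$ of random edges within that block. The expected number of these is $O(n^{a+1}\eta^ap^{\binom{a+1}2})=o(1)$.

There are $O(n^s\eta^{s-j})$ sets of $s$ vertices that meet exactly $j\ge2$ blocks. Identifying one vertex from each of the $j$ pieces of such a set gives a bipartite graph on $s+1-j$ vertices. So the set spans at most $\lfloor(s+1-j)^2/4\rfloor\le a^2+2-j$ edges of $F$. The expected number of these sets that become cliques is therefore
\[ O\bigl(n^{2a+1}\eta^{2a+1-j}p^{a^2+a+j-2}\bigr)=O\bigl(n^{2a+1}\eta^{2a-1}p^{a^2+a}\bigr)=o\bigl(1/(\eta n)\bigr)=o(1). \]

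For \ref{c3}, increase $\eta$ to $g_s$, increase $D$ accordingly, and apply \ref{c1} if $s\ge4$ or \ref{c2} if $s=3$.
\end{proof}

Since $u(3,2)\le\tilde u(1)$ when $\eta\ge g_3$, the lemma shows that $f_s$ is attained for $K_s$ unless $s=2a$ and $g_s<\eta<Cn^{-1/a}$.

\begin{proof}[Proof of Theorem~\ref{main}]
We begin with \ref{nec}. Let
\[ N=n-(t-1)(n-dn)=n/t+(t-1)\eta n,\qquad D=t\eta n . \]
These are positive integers, and $D\le N/2$ because $\eta\le1/(t(t+1))$. Given an $N$-vertex graph $F$ of minimum degree at least $D$, let $H_0$ be the complete join of $F$ and $t-1$ independent sets of size $n-dn$. Then $H_0\in\cG(n,d)$. If $p=o(g_{k+1})$, then \whp\ each of these independent sets contributes at most $k$ vertices to any clique of $G_{H_0,p}$. Consequently:
\begin{equation}\label{join}
\parbox{0.82\textwidth}{if $q\le g_{k+1}$ is attained for $K_{r-(t-1)k}$, then there is an $H_0\in\cG(n,d)$ such that, for $p=o(q)$, \whp\ $G_{H_0,p}$ contains no $K_r$.}
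\end{equation}

We have $0<p^*\le g_r$. Let $k$ be the largest integer with $g_k<p^*$, and let $s=r-(t-1)k$. Then $p^*\le g_{k+1}$ and $p^*\le f_s$, so $s\ge3$. If $f_s$ is attained, we are done by \eqref{join}. Otherwise $s=2a$ and $g_{2a}<\eta<Cn^{-1/a}$. From $g_k<f_s\le g_{2a}$ we get $k\le2a-1$, and equality would make $(r,d)$ exceptional. Hence
\begin{equation}\label{window}
p^*\le g_{2a-1}\qquad\text{and}\qquad g_{2a-1}=O\bigl(u(2a,a^2)\bigr),
\end{equation}
where the second bound holds because $\eta<Cn^{-1/a}$. So $p^*$ is attained by Lemma~\ref{constr}\ref{c1}, and again \eqref{join} applies.

We now prove \ref{suf}. Choose $k$ and $s=r-(t-1)k$ with $p^*=\max\{g_k,f_s\}$. By Lemma~\ref{second} it suffices to find an $O(p^*)$-spread clique of order at least $r$.

First suppose that $s\le2$, or that $\eta\le g_s$, or that $s$ is odd and $\eta<Cg_s$. Let $k'=\max\{k,s\}$. If $s\le2$ then $k\ge2$, because $r\ge t+2$. In the other two situations $f_s=\Theta(g_s)$. So in every case $k'\ge2$, $g_{k'}=O(p^*)$ and $tk'\ge r$. Any $t-1$ vertices of $H$ have at least $n/t$ common neighbors, so every vertex lies in $\Omega(n^{t-1})$ copies of $K_t$. Lemma~\ref{dense}, with $W=[n]$, $\ell=t$ and all groups of size $k'$, gives the spread clique.

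Otherwise $s$ and $\eta$ satisfy the hypotheses of Proposition~\ref{key}, and we apply Lemma~\ref{structure}. If (i) holds, let $W$ be the set of vertices that it provides. The size $|W|\ge c\eta n$ is large if $C$ is. Apply Lemma~\ref{dense} with $\ell=t+1$, one group of size $a=\lfloor s/2\rfloor$, and $t$ groups of size $k'=\max\{k,\lceil s/2\rceil\}$. The resulting clique has order $a+tk'\ge r$. It is $O(p^*)$-spread by \eqref{small} and the bound $g_{\lceil s/2\rceil}\le f_s$.

If (ii) holds, Proposition~\ref{key} gives an $f_s$-spread clique of order $s$ in $H[V_1]$. We extend it by picking $k$ vertices from each of $V_2,\dots,V_t$ in turn. Each is picked uniformly from the unused vertices that are adjacent to all earlier vertices in the other sets. There are always at least $n/(4t)$ candidates. Add to $R$ the pairs inside each new group. Since $n^{-i}\le(p^*)^{\binom i2}$ for $i\le k$, the result is a $p^*$-spread clique of order $r$.
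\end{proof}

\section{The exceptional range}\label{except}

\begin{proof}[Proof of Theorem~\ref{zar}]
Throughout, $k=2a-1$ and $s=r-(t-1)k=2a$. The second bound in \eqref{window} still holds, so $p^*=O(u(2a,a^2-1))$, as stated in the introduction. By \eqref{mono}, both $u(2a,a^2)$ and $u(2a,a^2-1)$ are at most $g_{k+1}$. Part \ref{z1} therefore follows from \eqref{join} and Lemma~\ref{constr}\ref{c1}.

\medskip
For \ref{z2}, by \eqref{join} and Theorem~\ref{main}\ref{suf} it is enough to show that $u(2a,a^2-1)$ is attained for $K_{2a}$. Take an extremal $K_{a,a}$-free graph on $KN$ vertices, where $K$ is a large constant. It has a bipartite subgraph of minimum degree $\Omega((KN)^{1-1/a})$. By the K\H{o}v\'ari--S\'os--Tur\'an bound this subgraph has $\Omega(KN)$ vertices, hence at least $N$. Passing to a random set of $N$ of its vertices, we obtain a $K_{a,a}$-free bipartite graph $B$ on $N$ vertices with minimum degree $\delta=\Omega(n^{1-1/a})$.

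We claim that every set $T$ of $j\le a$ vertices has $O(n^{1-j/a})$ common neighbors in $B$. This is clear for $j=0$ and $j=a$. Otherwise, let $\Gamma$ be the common neighborhood, and count the pairs $(v,T')$ in which $v\in\Gamma$ and $T'$ is an $(a-j)$-subset of $N_B(v)\setminus T$. Each $T'$ occurs at most $a-1$ times. Hence
\[ |\Gamma|\binom{\delta-j}{a-j}\le(a-1)\binom N{a-j}, \]
which proves the claim.

Let $J$ be a bipartite graph with $2a$ vertices and $e$ edges. One class of $J$ has at most $a$ vertices. Embedding that class first and using the claim for the other, we see that $B$ has $O(n^{2a-e/a})$ copies of $J$.

Now keep each edge of $B$ with probability $2D/\delta=O(\eta n^{1/a})$. This is at most $1$ if $c$ is small enough. The resulting graph has minimum degree at least $D$ \whp, and the expected number of $2a$-sets spanning exactly $e$ edges is $O(n^{2a}\eta^e)$. No $2a$-set spans more than $a^2-1$ edges, because $B$ is bipartite and $K_{a,a}$-free. We finish as in \eqref{first}, with $e_0=a^2-1$.

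\medskip
For \ref{z3}, follow the proof of Theorem~\ref{main}\ref{suf}. In alternative (i) of Lemma~\ref{structure}, that proof already gives an $O(u(2a,a^2))$-spread clique of order at least $r$. In alternative (ii), it suffices to find an $O(n^{\e/2}u(2a,a^2))$-spread clique of order $2a$ in $F=H[V_1]$. Define $B$ and $A$ as in Section~\ref{sparse}.

If more than half of the edges of $B$ meet $A$, use Case~2 of the \emph{complete} variant, with $\eta^\sigma=u(2a,a^2)$. The costs are at most $(a+1)/2\le a-1$, so there are enough candidates at every step. The rest of that argument used only \eqref{sigma} and $\sigma\ge1$. It therefore gives a $u(2a,a^2)$-spread clique.

Otherwise $B-A$ has $\Theta(\eta n^2)$ edges and maximum degree $O(\sqrt\eta\,n)$. Here we use the sampling method of Erd\H{o}s and Simonovits~\cite{ES}. Fix $\beta$ with $2/(2a-1)<\beta<2/(a+1)$. Let $L=K\eta^{-1/\beta}$ for a large constant $K$, and let $\rho=L/n$. By \eqref{exc}, $\rho=o(1)$ and $\sqrt\eta\,L$ is at least a fixed positive power of $n$.

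Keep each vertex of $B-A$ independently with probability $\rho$. By the inequalities of Chernoff and Chebyshev, \whp\ the induced graph has at most $2L$ vertices, maximum degree $O(\sqrt\eta\,L)$ and $\Omega(\eta L^2)$ edges. Condition on this. By hypothesis,
\[ \ex(\lfloor2L\rfloor,K_{a,a})\le(2L)^{2-\beta}\le4K^{-\beta}\eta L^2 . \]
So if $K$ is large, the induced graph contains $\Omega(\eta L^2)$ edge-disjoint copies of $K_{a,a}$. Choose one of them uniformly, and let $R$ consist of the pairs inside its two classes.

An edge lies in at most one of these copies, and a vertex lies in $O(\sqrt\eta\,L)$ of them. Put $\phi(0)=1$, and $\phi(i)=\rho^i/(\sqrt\eta\,L)$ for $i\ge1$. Then $i$ given vertices of one class and $j$ of the other take prescribed values with probability $O(\phi(i)\phi(j))$. Define $q<1$ by $q^{\binom a2}=\phi(a)$. The inequality $\phi(i)\le q^{\binom i2}$ holds for $i=1$ and $i=a$. Taking logarithms, we see by concavity that it holds for all $i\le a$. So we have a $q$-spread clique of order $2a$, where
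\[ q=\Theta\Bigl(\bigl(n^{2a}\eta^{1+(2a-2)/\beta}\bigr)^{-1/(a^2-a)}\Bigr). \]
As $\beta\to2/(a+1)$, the exponent $1+(2a-2)/\beta$ tends to $a^2$. Hence $q=O(n^{\e/2}u(2a,a^2))$ if $\beta$ is close enough to $2/(a+1)$.
\end{proof}

\end{document}
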